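\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\title{Exact Agreement Expansion in Every Degree\\ via Stable Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an agreement test, each top face of a complex carries a local assignment, and two assignments are compared on a random common subface. For labels on single elements, Kaufman and Pham proved that a spectral gap $\gamma$ in the links gives exact agreement with soundness $8/\gamma+64(1-\rho)/(\rho\gamma^2)$, where $\rho$ is the fraction of elements tested. We strengthen this theorem under the same hypotheses, and we extend it to every \emph{degree} $d$, that is, to labels on $d$-element faces or $d$-dimensional subspaces.

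In degree one we prove an inequality between truncated Hamming distances that loses only a factor $8/\gamma$ at every scale. In degree $d$ we obtain exact agreement on the top faces of any simplicial or linear Grassmannian complex whose links of $d$-faces have a spectral gap. For instance, the bases of any rank-$k$ matroid, tested on $k/2\ge2d$ elements, have soundness $O(d)^d$. This carries the hypergraph agreement theorem of Dinur, Filmus and Harsha from the complete complex to all matroids and to bounded-degree one-sided expanders. Our simplicial bound is of order $\gamma^{-d-1}$, and we show that this is optimal for every $d$.
\end{abstract}

\section{Introduction}

A family of sets is an agreement expander if local assignments that are usually consistent in pairs must come from one global assignment. The agreement is \emph{exact} if most local assignments coincide with the global one on their whole domain.

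The subject goes back to low degree tests~\cite{RS96,RS97}. Exact agreement was proved for the complete complex by Dinur and Steurer~\cite{DS14}, and for several classes of sparse high dimensional expanders in~\cite{DK17,DD19,KM20}. The most general result that we know is the recent theorem of Kaufman and Pham~\cite{KP26}, which needs only a spectral gap in the link of each element. These results concern labels on single elements. Dinur, Filmus and Harsha~\cite{DFH25} introduced the version with labels on $d$-element sets, which lets one glue local hypergraphs or local polynomials of degree $d$. Their theorem is for the complete complex.

In this work we prove one theorem that strengthens~\cite{KP26} and extends it to all degrees, and we show that its dependence on the spectral gap is optimal. We describe the results first and state them formally in Section~\ref{subsec:statements}.

\paragraph{Agreement tests and soundness.}
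The test draws a face $H$ and two independent top faces $K,K'$ above it. It rejects if the local assignments $F_K$ and $F_{K'}$ differ on $H$. Write
\[
 \tau=\Prob[F_K|_H\ne F_{K'}|_H],\qquad \Delta=\min_g\Prob[F_K\ne g|_K],
\]
where $g$ ranges over global assignments. The \emph{soundness} is the smallest $C$ for which $\Delta\le C\tau$ always holds.

\paragraph{Agreement at every scale.}
Under a sampling assumption recalled below, the main theorem of~\cite{KP26} is the bound
\begin{equation}\label{eq:KP}
 \Delta\le\left(\frac8\gamma+\frac{64(1-\rho)}{\rho\gamma^2}\right)\tau .
\end{equation}
It charges all rejections equally. We show that a rejection can instead be charged by the number of disagreements it exhibits, truncated at any sufficiently large level, and that the loss is then linear in $1/\gamma$. One truncation level gives~\eqref{eq:KP} with a better constant. Higher levels give approximate agreement from an approximate test.

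\paragraph{Higher degree agreement up to the top.}
The theorem of~\cite{KP26} cannot be applied with $d$-sets playing the role of elements, because its sampling assumption fails. For example, a star with $m$ edges vanishes from $H$ whenever its center is not sampled. The number of sampled edges then has variance of order $m^2$, while the assumption requires order $m$. The average Hamming bound of~\cite{KP26} does apply, but it gives soundness $\binom kd/\gamma$ on faces of size $k$. We remove this dependence on $k$, with no assumption beyond a spectral gap in the links of $d$-faces.

\paragraph{Matroids, sparse expanders and Grassmannians.}
Suppose that a fraction of each top face, bounded away from $0$ and $1$, is tested. We obtain soundness $O(d)^d$ on the bases of every matroid, and on bounded-degree one-sided local spectral expanders. We know of no earlier bound independent of $k$ in either setting for $d\ge2$. The complete complex is a special case. There the constant in~\cite{DFH25} is left implicit, and the proof uses a reverse union bound that loses $2^{O(d^3)}$. On Grassmannians with constant gaps, we obtain soundness $O_{q,d}(q^{d(k-h)})$ between dimensions $k$ and $h$.

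\paragraph{Optimality.}
One might expect the term $1/\gamma^2$ in~\eqref{eq:KP} to be an artifact. We show that it is necessary, so in degree one the worst-case exact soundness can be improved only by a constant factor. In degree $d$ the correct power is $\gamma^{-d-1}$. We do not determine the optimal dependence on $d$ itself.

\subsection{Setup and statements of results}\label{subsec:statements}

\paragraph{The test and its walks.}
Fix a finitely supported distribution on pairs $(K,H)$ with $H\subseteq K$. Given $H$, let $K'$ be an independent copy of $K$. Every face $A$ has a finite set $\cC(A)$ of \emph{coordinates}. A local assignment is a map $F_K:\cC(K)\to\Sigma$ to a finite alphabet, and $F_K|_A$ denotes its restriction to $\cC(A)$. We consider three models.
\begin{enumerate}
\item[(i)] \emph{Degree one.} Here $\cC(A)=A$. As in~\cite{KP26}, for some $0<\rho<1$, all $K$, all $x\in K$ and all $E\subseteq K$,
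\[
 \Prob[x\in H\mid K]=\rho,\qquad \Var(|E\cap H|\mid K)\le\rho(1-\rho)|E|.
\]
\item[(ii)] \emph{Simplicial, degree $d$.} Here $1\le d\le h<k$, the face $K$ is a $k$-set with an arbitrary distribution, $H$ is a uniform $h$-subset of $K$, and $\cC(A)=\binom Ad$. We put
\[
 \rho=\binom hd\Big/\binom kd,\qquad \kappa=\frac{k-h}{k-d}.
\]
\item[(iii)] \emph{Grassmannian, degree $d$.} Here $1\le d\le h<k$, the face $K$ is a $k$-dimensional linear subspace over $\mathbb F_q$ with an arbitrary distribution, $H$ is a uniform $h$-subspace of $K$, and $\cC(A)$ is the set of $d$-subspaces of $A$.
\end{enumerate}

\paragraph{Spectral gap.}
For a coordinate $e$ of positive mass, let $\Prob_e$ denote conditioning on $e\in\cC(H)$. Under $\Prob_e$, the step $K\to H\to K'$ is a reversible walk $M_e$, the down-up walk in the link of $e$. We say that \emph{the links have gap $\gamma\in(0,1]$} if every $M_e$ has spectral gap at least $\gamma$. Equivalently, for all $e$ and all real functions $f$,
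\begin{equation}\label{eq:gap}
 \Ex_e\Var(f(K)\mid H)\ge\gamma\Var_e f(K).
\end{equation}
From now on $g$ is the \emph{majority} assignment: $g(e)$ is a most likely value of $F_K(e)$ under $\Prob_e$. With $\dist$ denoting unnormalized Hamming distance, let
\[
 m=\dist(F_K,g|_K),\qquad D=\dist(F_K|_H,F_{K'}|_H).
\]
Thus $\Delta\le\Prob[m>0]$ and $\tau=\Prob[D>0]$.

\begin{thm}[Main theorem; see Theorems~\ref{thm:one}, \ref{thm:simp} and \ref{thm:grass}]\label{thm:main}
Suppose that the links have gap $\gamma$.
\begin{enumerate}
\item[(i)] In degree one, every $b\ge2(1-\rho)/\gamma$ satisfies
\[
 \Ex\min\{\rho m,b\}\le\frac8\gamma\,\Ex\min\{D,b\}.
\]
In particular, the soundness is at most $\max\{8/\gamma,\ 16(1-\rho)/(\rho\gamma^2)\}$.
\item[(ii)] In the simplicial model of degree $d$, the soundness is at most
\[
 \frac9{\rho\gamma}\left(1+\frac{3d\kappa}{\gamma}\right)^{d}.
\]
\item[(iii)] In the Grassmannian model of degree $d$, the soundness is at most $q^{O(d^4)}\,q^{d(k-h)}\,\gamma^{-d-1}$.
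\end{enumerate}
\end{thm}

Part (ii) is tight up to a factor depending only on $d$, for every fixed ratio $h/k$ and arbitrarily small $\gamma$.

\begin{thm}[Optimality; see Theorem~\ref{thm:lower}]\label{thm:intro-lower}
There is an absolute constant $c>0$ with the following property. Whenever $2d\le h<k$, there is a distribution on $k$-sets whose links have gap $\gamma=\kappa/(2000h)$ and whose soundness in degree $d$ is at least
\[
 \frac c{\rho\gamma}\left(\frac{\kappa}{2000\,d\gamma}\right)^{d}.
\]
For $d=1$ this is $\Omega((1-\rho)/(\rho\gamma^2))$.
\end{thm}

\subsection{On our witness based proof technique}

Call a coordinate $e$ an \emph{error} of $K$ if $F_K(e)\ne g(e)$. Kaufman and Pham choose a random error as a witness, and apply the spectral gap to the square root of its distribution. They then compare this vector with a version that can be computed from $F_K|_H$. We keep this outline, which we isolate as Lemma~\ref{lem:transfer}. It reduces agreement to finding a witness whose distribution is \emph{stable}: given that $e$ is tested, the probability of choosing $e$ should depend little on the rest of $H$.

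In~\cite{KP26}, stability comes from concentration of the number of errors in $H$. Our degree one proof refines their argument with a different normalization. In higher degree there is no such concentration, and a new argument is needed.

For simplicial complexes we keep each vertex of $H$ with a small probability $p$, and choose a uniform error among those that survive. Deleting one vertex changes the probability of any other witness by a relative amount $O(p)$. Moreover, the total probability gained by the other witnesses is at most the probability lost by those containing the deleted vertex. Since a witness has only $d$ vertices, the squared influences sum to $O(dp)$, whatever the error hypergraph looks like. A variance inequality on the slice turns this into stability. The count is of the same kind as in the sampling lemma of~\cite{GW01}.

For Grassmannians we choose the witness inside a random subspace of $H$. A covering lemma, related in spirit to the hypergraph pruning of~\cite{DFH25}, shows that a constant part of its distribution is stable. Averaging over the subspace suppresses the rest.

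\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and two standard inequalities. Section~\ref{sec:agreement} proves Theorem~\ref{thm:main}, Section~\ref{sec:applications} gives applications, and Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Errors and vectors}

When $K$ is fixed, $E$ is its set of errors, and $Z(A)=|E\cap\cC(A)|$ for a subface $A$. Sums over $e$ with no other range are sums over $E$. We write $A-x$ and $A+y$ for deleting and adding an element.

For a vector $u=(u_{e,s})$ indexed by coordinates and labels, let
\[
 \|u\|_H^2=\sum_{e\in\cC(H)}\sum_{s\in\Sigma}u_{e,s}^2 .
\]
An entry $(e,s)$ is \emph{active} for $K$ if $s=F_K(e)\ne g(e)$.

\subsection{Two variance inequalities}

The first is a one-sided Efron--Stein inequality on the slice.

\begin{lem}\label{lem:slice}
Let $S$ be a uniform $r$-subset of an $n$-set, with $0\le r<n$. If $f$ is a real function on subsets that is nonincreasing under inclusion, then
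\[
 \Var f(S)\le\frac{n-r}{n}\,\Ex\sum_{x\in S}\bigl(f(S-x)-f(S)\bigr)^2 .
\]
\end{lem}
\begin{proof}
The case $r=0$ is trivial. Otherwise the Laplacian of the Johnson graph has least nonzero eigenvalue $n$~\cite{DS87}. Counting each edge from its endpoint with the smaller value of $f$ gives
\[
 n\Var f(S)\le\Ex\sum_{x\in S}\sum_{y\notin S}\bigl(f(S-x+y)-f(S)\bigr)_+^2 .
\]
Now use $f(S-x+y)\le f(S-x)$ for each of the $n-r$ choices of $y$.
\end{proof}

\begin{lem}\label{lem:qjohnson}
Let $H$ be a uniform $r$-subspace of $\mathbb F_q^n$, and let $J$ be a uniform $s$-subspace of $H$. Every real function $f$ satisfies
$\Var\Ex[f(J)\mid H]\le q^{s-r}\Var f(J)$.
\end{lem}
\begin{proof}
Put $[t]=(q^t-1)/(q-1)$. By the spectrum of the Grassmann graph~\cite[Theorem 9.3.3]{BCN89}, for $1\le i<n$ the down-up walk from dimension $i$ through dimension $i-1$ has second eigenvalue
\[
 \frac{q\,[i-1]\,[n-i]}{[i]\,[n-i+1]}\le\frac1q .
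\]
So averaging from dimension $i-1$ to dimension $i$ multiplies the variance by at most $1/q$. This is also trivially true for $i=n$. Compose $r-s$ such steps.
\end{proof}

\section{Agreement from stable witnesses}\label{sec:agreement}

Throughout this section the links have gap $\gamma$.

\subsection{From witnesses to agreement}

The next lemma is an abstract form of the argument of Kaufman and Pham~\cite{KP26}.

\begin{lem}\label{lem:transfer}
Let $\phi(K)$ be a vector supported on the entries that are active for $K$, and let $\psi(K,H)$ be any vector. Put
\[
 B=\Ex\|\phi(K)\|_H^2,\quad
 R=\Ex\|\psi(K,H)-\phi(K)\|_H^2,\quad
 \mathcal E=\tfrac12\Ex\|\psi(K,H)-\psi(K',H)\|_H^2 .
\]
If $R\le\gamma B/8$, then $B\le8\mathcal E/\gamma$.
\end{lem}
\begin{proof}
Use the norm $\|u\|^2=\Ex\|u(K,H)\|_H^2$, and let $Qu=u-\Ex[u\mid H]$. Then $Q$ is an orthogonal projection and $\|Q\psi\|^2=\mathcal E$.

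A label other than $g(e)$ has probability at most $1/2$ under $\Prob_e$. Hence $\Prob_e[\phi_{e,s}\ne0]\le1/2$, and Cauchy--Schwarz gives $\Var_e\phi_{e,s}\ge\frac12\Ex_e\phi_{e,s}^2$. Apply~\eqref{eq:gap} to each $\phi_{e,s}$ and sum with weights $\Prob[e\in\cC(H)]$. This gives $\|Q\phi\|^2\ge\gamma B/2$. Therefore
\[
 \sqrt{\gamma B/2}\le\|Q\phi\|\le\|\phi-\psi\|+\|Q\psi\|\le\sqrt{\gamma B/8}+\sqrt{\mathcal E},
\]
which rearranges to $\mathcal E\ge\gamma B/8$.
\end{proof}

\subsection{Degree one}

We prove Theorem~\ref{thm:main}(i) under slightly weaker hypotheses. Model (i) is the case of equal inclusion probabilities and $\xi=1-\rho$.

\begin{thm}\label{thm:one}
Let $\cC(A)=A$ and $\rho,\xi>0$. Suppose that for all $K$, $x\in K$ and $S\subseteq K$,
\[
 \Prob[x\in H\mid K]\ge\rho,\qquad \Var(|S\cap H|\mid K)\le\xi\,\Ex[\,|S\cap H|\mid K].
\]
Then every $b\ge2\xi/\gamma$ satisfies
\begin{equation}\label{eq:scales}
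 \Ex\min\{\rho m,b\}\le\frac8\gamma\,\Ex\min\{D,b\}.
\end{equation}
Consequently $\Prob[m>0]\le\max\{8/\gamma,\ 16\xi/(\rho\gamma^2)\}\,\tau$.
\end{thm}
\begin{proof}
Write $Z=Z(H)$ and $\lambda=\Ex[Z\mid K]\ge\rho m$. Put $M=\max\{Z,b\}$ and $M_0=\max\{\lambda,b\}$. On active entries let $\psi=M^{-1/2}$ and $\phi=M_0^{-1/2}$, and let both vanish elsewhere. Then $B=\Ex\min\{1,\lambda/b\}$.

Since $Z\le M$ and $|M-M_0|\le|Z-\lambda|$,
\[
 \|\psi-\phi\|_H^2=\frac ZM\cdot\frac{(M-M_0)^2}{M_0(\sqrt M+\sqrt{M_0})^2}\le\frac{(Z-\lambda)^2}{4bM_0}.
\]
The variance hypothesis now gives $R\le\xi B/(4b)\le\gamma B/8$.

It remains to bound $\mathcal E$. Fix $K,H,K'$, and let $U,U'$ be the sets of entries over $H$ that are active for $K$ and for $K'$. Then $r=|U\setminus U'|$ and $r'=|U'\setminus U|$ are both at most $D$. Let $M'=\max\{|U'|,b\}$, and assume by symmetry that $M\le M'$. Since $M'-M\le r'$,
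\[
 |U\cap U'|\left(\frac1{\sqrt M}-\frac1{\sqrt{M'}}\right)^2
 \le\left(1-\frac M{M'}\right)^2\le r'\left(\frac1M-\frac1{M'}\right).
\]
The entries outside $U\cap U'$ contribute $r/M+r'/M'$. Hence
\[
 \|\psi(K,H)-\psi(K',H)\|_H^2\le\frac{r+r'}M\le\frac{2D}b .
\]
The left side is also at most $2$, because both vectors are nonnegative and have norm at most one. So $\mathcal E\le\Ex\min\{1,D/b\}$, and Lemma~\ref{lem:transfer} gives~\eqref{eq:scales}.

For the last statement take $b=\max\{\rho,2\xi/\gamma\}$. The left side of~\eqref{eq:scales} is then at least $\rho\Prob[m>0]$, and the right side is at most $8b\tau/\gamma$.
\end{proof}

\subsection{Simplicial complexes}

We now work in model (ii). For a set $A$ and $0<p<1$, let $A_p$ contain each element of $A$ independently with probability $p$. With $J=H_p$, define
\[
 \Delta_p=\Prob[F_K|_J\ne g|_J],\qquad \tau_p=\Prob[F_K|_J\ne F_{K'}|_J]\le\tau .
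\]
Clearly $\tau_p\le2\Delta_p$. We prove a converse whose constant does not depend on $d$.

\begin{thm}\label{thm:simp}
If $0<p\le(1+3d\kappa/\gamma)^{-1}$, then $\Delta_p\le9\tau_p/\gamma$. Consequently
\[
 \Prob[m>0]\le\frac9{\rho\gamma}\left(1+\frac{3d\kappa}\gamma\right)^d\tau .
\]
\end{thm}

Fix $K$ and $A\subseteq K$. If $A_p$ contains an error, choose one uniformly and call it the \emph{witness}. An error $e\subseteq A$ is the witness with probability
\[
 \nu_e(A)=\Ex\frac{\one[e\subseteq A_p]}{Z(A_p)}>0,
\]
where $0/0=0$. These probabilities sum to $P(A):=\Prob[Z(A_p)>0]$. The following lemma is the main new step.

\begin{lem}[Stability of the witness]\label{lem:stable}
For every $d$-uniform hypergraph $E$ and every set $A$,
\[
 \sum_{e\subseteq A}\ \sum_{x\in A\setminus e}\left(\sqrt{\nu_e(A-x)}-\sqrt{\nu_e(A)}\right)^2\le\frac{dp}{4(1-p)}\,P(A).
\]
Moreover, $\nu_e(A)$ is nonincreasing in $A\supseteq e$.
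\end{lem}
\begin{proof}
Let $x\in A\setminus e$. Removing $x$ from $A_p$ cannot increase $Z$, and with probability $1-p$ it is absent to begin with. Hence
\[
 \nu_e(A-x)\ge\nu_e(A)\ge(1-p)\,\nu_e(A-x).
\]
So $\delta_{e,x}:=\nu_e(A-x)-\nu_e(A)$ lies between $0$ and $\frac p{1-p}\nu_e(A)$, and
\begin{equation}\label{eq:single}
 \left(\sqrt{\nu_e(A-x)}-\sqrt{\nu_e(A)}\right)^2\le\frac{\delta_{e,x}^2}{4\nu_e(A)}\le\frac p{4(1-p)}\,\delta_{e,x}.
\end{equation}
For a fixed $x\in A$, the inequality $P(A-x)\le P(A)$ says that
\[
 \sum_{e\subseteq A-x}\delta_{e,x}\le\sum_{e\subseteq A:\ x\in e}\nu_e(A).
\]
When we sum over $x$, each $e$ appears $d$ times on the right. Thus $\sum_{e,x}\delta_{e,x}\le dP(A)$, and~\eqref{eq:single} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simp}]
On an active entry $(e,s)$ let
\[
 \psi_{e,s}(K,H)=\sqrt{\nu_e(H)},\qquad \phi_{e,s}(K)=\Ex\bigl[\sqrt{\nu_e(H)}\bigm|K,\ e\subseteq H\bigr],
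\]
and let both vanish on all other entries. Since $\phi$ is a conditional expectation of $\psi$,
\[
 B+R=\Ex\|\psi\|_H^2=\Ex P(H)=\Delta_p .
\]
Given $K$ and $e\subseteq H$, the set $H\setminus e$ is a uniform $(h-d)$-subset of the $(k-d)$-set $K\setminus e$. Lemma~\ref{lem:slice} applies to $f(S)=\sqrt{\nu_e(e\cup S)}$, with constant $\kappa$. Combining it with Lemma~\ref{lem:stable}, we get
\begin{align*}
 R&=\Ex_K\sum_e\rho\,\Var\bigl(\sqrt{\nu_e(H)}\bigm|K,\ e\subseteq H\bigr)\\
 &\le\kappa\,\Ex_{K,H}\sum_{e\subseteq H}\sum_{x\in H\setminus e}\left(\sqrt{\nu_e(H-x)}-\sqrt{\nu_e(H)}\right)^2
 \le\frac{\kappa dp}{4(1-p)}\,\Delta_p\le\frac\gamma{12}\,\Delta_p .
\end{align*}
Thus $B\ge\frac{11}{12}\Delta_p$ and $R\le\gamma B/11$.

To bound $\mathcal E$, fix $K,H,K'$ and use the same $J=H_p$ for both parents. If $F_K|_J=F_{K'}|_J$, then the witness, together with its label, has the same law for $K$ and for $K'$. Since $(\sqrt u-\sqrt v)^2\le|u-v|$,
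\[
 \|\psi(K,H)-\psi(K',H)\|_H^2\le\sum_{e,s}\bigl|\psi_{e,s}(K,H)^2-\psi_{e,s}(K',H)^2\bigr|\le2\,\Prob_J[F_K|_J\ne F_{K'}|_J].
\]
Hence $\mathcal E\le\tau_p$. Lemma~\ref{lem:transfer} gives $\Delta_p\le\frac{12}{11}\cdot\frac8\gamma\tau_p\le\frac9\gamma\tau_p$.

Finally, a given error of $K$ lies in $J$ with probability $\rho p^d$. So $\rho p^d\,\Prob[m>0]\le\Delta_p$, and we take the largest allowed $p$.
\end{proof}

\subsection{Grassmannian posets}

We turn to model (iii). Put
\[
 \Lambda=q^{d^2},\qquad \eta=\frac1{8\Lambda^2},\qquad c_0=\frac{\eta^{d+1}}\Lambda=q^{-O(d^3)} .
\]
A $d$-space has at most $\Lambda$ subspaces, since each is the row space of a $d\times d$ matrix.

\begin{thm}\label{thm:grass}
In the Grassmannian model of degree $d$,
\[
 \Prob[m>0]\le\frac{32}{c_0\gamma}\left(\frac{8q}{c_0\gamma}\right)^dq^{d(k-h)}\,\tau .
\]
\end{thm}

Fix $K$, and let $J$ be a uniform $j$-subspace of $K$, where $d\le j<k$. For $t<k$ let $r_t=\max\{0,(q^j-q^t)/(q^k-q^t)\}$, which is nonincreasing in $t$. A subspace $S\subseteq K$ of dimension $i$ lies in $J$ with probability $\pi_S=\pi_i=r_0\cdots r_{i-1}$. If $\dim S\le d=\dim e$, then
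\begin{equation}\label{eq:pair}
 \Prob[S\subseteq J\mid e\subseteq J]\le\pi_S/\pi_{S\cap e}.
\end{equation}
Indeed, both sides are products of $\dim S-\dim(S\cap e)$ consecutive terms $r_t$. The left one starts at $t=d$, and the right one at $t=\dim(S\cap e)\le d$.

\begin{lem}[Covering lemma]\label{lem:cover}
Let $E$ be any family of $d$-subspaces of $K$. For $e\in E$ put
\[
 w_e=\pi_d\,\bigl(\Ex[Z(J)^{-1/2}\mid e\subseteq J]\bigr)^2 .
\]
Then $\sum_ew_e\ge c_0\,\Prob[Z(J)>0]$.
\end{lem}
\begin{proof}
For $S\subseteq K$ with $0\le\dim S\le d$, let $W_S=\sum_{e\supseteq S}w_e$. Call $S$ \emph{heavy} if $W_S\ge\eta^{d+1-\dim S}\pi_S$. Call an error \emph{covered} if it contains a heavy subspace. It suffices to show that every error is covered, because then
\[
 \Prob[Z(J)>0]\le\sum_{S\text{ heavy}}\pi_S\le\eta^{-d-1}\sum_SW_S\le\Lambda\eta^{-d-1}\sum_ew_e .
\]
Suppose otherwise. Choose an uncovered error $e$ with $w_e$ minimal, and condition on $e\subseteq J$. Every $T\subseteq e$ satisfies $W_T<\eta^{d+1-\dim T}\pi_T$.

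First we count heavy subspaces of $J$. If $S$ is heavy and $S\cap e=T$, then $\dim S>\dim T$, so $\pi_S\le\eta^{\dim T-d}W_S$. Also $\sum_{S\supseteq T}W_S\le\Lambda W_T$. By~\eqref{eq:pair}, the expected number of heavy subspaces of $J$ is at most
\[
 \sum_{T\subseteq e}\frac{\eta^{\dim T-d}\Lambda W_T}{\pi_T}\le\Lambda^2\eta=\frac18 .
\]
Next we count uncovered errors. Each uncovered $e'$ has $w_{e'}/w_e\ge1$. By~\eqref{eq:pair} again, the expected number of uncovered errors in $J$ is at most
\[
 \sum_{e'}\frac{w_{e'}}{w_e}\cdot\frac{\pi_d}{\pi_{e\cap e'}}
 \le\frac{\pi_d}{w_e}\sum_{T\subseteq e}\frac{W_T}{\pi_T}\le\frac{\Lambda\eta\,\pi_d}{w_e}\le\frac{\pi_d}{16w_e}.
\]
By Markov's inequality, with probability at least $1-\frac18-\frac14=\frac58$ the space $J$ contains no covered error and at most $\pi_d/(4w_e)$ uncovered ones. Therefore
\[
 \sqrt{w_e/\pi_d}=\Ex[Z(J)^{-1/2}\mid e\subseteq J]\ge\tfrac54\sqrt{w_e/\pi_d}.
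\]
This contradicts $w_e>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grass}]
Let $t=\lceil\log_q(8/(c_0\gamma))\rceil$ and $j=\max\{d,h-t\}$. Let $J$ be a uniform $j$-subspace of $H$, so that it is uniform in $K$ given $K$. Put $\Delta'=\Prob[Z(J)>0]$. The probability $\sigma=\Prob[e\subseteq J\mid H]$ is the same for all $e\in\cC(H)$, and $\sigma\,\Prob[e\subseteq H\mid K]=\pi_d$.

Let $f_{e,s}(K,J)=Z(J)^{-1/2}$ if $(e,s)$ is active and $e\subseteq J$, and let it be zero otherwise. Define
\[
 \psi_{e,s}(K,H)=\sqrt\sigma\,\Ex[f_{e,s}\mid K,H,\ e\subseteq J],\qquad
 \phi_{e,s}(K)=\sqrt\sigma\,\Ex[f_{e,s}\mid K,\ e\subseteq J].
\]
Lemma~\ref{lem:cover} gives $B=\Ex_K\sum_ew_e\ge c_0\Delta'$. If $j=d$, then $e\subseteq J$ determines $J$, so $R=0$. Otherwise $h-j=t$, and Lemma~\ref{lem:qjohnson} in the quotient $K/e$ gives
\[
 R\le q^{-t}\,\Ex_K\sum_e\pi_d\,\Ex[Z(J)^{-1}\mid K,\ e\subseteq J]=q^{-t}\Delta'\le\frac\gamma8B .
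\]
The vectors $f(K,J)$ are nonnegative, have norm at most one, and are determined by $J$ and $F_K|_J$. So Jensen's inequality gives
\[
 \mathcal E\le\tfrac12\Ex\|f(K,J)-f(K',J)\|_H^2\le\tau .
\]
By Lemma~\ref{lem:transfer}, $\Delta'\le8\tau/(c_0\gamma)$. Finally $\Delta'\ge\pi_d\Prob[m>0]$, where
\[
 \pi_d\ge q^{-d(k-j)}\prod_{i\ge1}(1-2^{-i})\ge\tfrac14\,q^{-d(k-h)}q^{-dt},\qquad q^t\le\frac{8q}{c_0\gamma}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{One-sided local spectral expanders}

Consider a weighted pure complex whose top faces have $k$ vertices. For $0\le i\le k-2$, let $\alpha_i\in[0,1)$ bound the second largest eigenvalue of the non-lazy graph walk in the link of every $i$-element face. We use the following estimate of Chen, Liu and Vigoda~\cite[Fact A.8 and Theorem A.9]{CLV21}, in the form quoted in~\cite{KP26}.

\begin{thm}[\cite{CLV21}]\label{thm:CLV}
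Let $\beta_j=\prod_{i=0}^j\frac{1-\alpha_i}{1+\alpha_i}$. For $1\le h<k$, the down-up walk on top faces through $h$-element faces has spectral gap at least
$\bigl(\sum_{j=h-1}^{k-2}\beta_j\bigr)\big/\bigl(1+\sum_{j=0}^{k-2}\beta_j\bigr)$.
\end{thm}

\begin{cor}\label{cor:hdx}
Let $\beta=\beta_{k-2}$ and $1\le d\le h<k$. The soundness in degree $d$ is at most
\[
 \frac9{\beta\kappa\rho}\left(1+\frac{3d}\beta\right)^d .
\]
\end{cor}
\begin{proof}
For $h>d$, apply Theorem~\ref{thm:CLV} in the link of a $d$-element face. The numerator has $k-h$ terms, each at least $\beta$, and the denominator is at most $k-d$. So the links have gap $\beta\kappa$. For $h=d$ they have gap $1$. Now use Theorem~\ref{thm:simp}.
\end{proof}

If all $\alpha_i\le1/k$, then $\beta\ge\exp(-2)$. Bounded-degree complexes with this property exist for every $k$~\cite{LSV05,KO18}. Since $1/\rho\le(3k/h)^d$ and $1/\kappa\le k/(k-h)$, their soundness is
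\[
 \frac k{k-h}\cdot O\!\left(\frac{dk}h\right)^{d}.
\]
Labels on all nonempty faces of size at most $d$ are handled by adding the bounds for the separate sizes.

\subsection{Full bases of matroids}

For the uniform distribution on the bases of a matroid we may take every $\alpha_i=0$~\cite{ALOV19}. So $\beta=1$ in Corollary~\ref{cor:hdx}.

\begin{cor}\label{cor:matroid}
On the bases of any rank-$k$ matroid, and for all $1\le d\le h<k$, the soundness in degree $d$ is at most
\[
 9\,(1+3d)^d\cdot\frac{k-d}{k-h}\cdot\binom kd\Big/\binom hd .
\]
\end{cor}

Uniform matroids give the theorem of~\cite{DFH25} for independent parents, now with an explicit constant. Section~\ref{subsec:necessary} shows that the corollary is tight up to the factor $9(1+3d)^d$.

\subsection{Complete Grassmannians}

\begin{cor}\label{cor:complete}
If $K$ is a uniform $k$-subspace of $\mathbb F_q^n$, then the soundness in degree $d$ is at most $q^{O(d^4)}q^{d(k-h)}$.
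\end{cor}
\begin{proof}
By Lemma~\ref{lem:qjohnson} in the quotient by a $d$-space, the links have gap $1-q^{h-k}\ge1/2$. Apply Theorem~\ref{thm:grass}.
\end{proof}

\subsection{Approximate agreement}

\begin{cor}
In model (i), suppose that the links have gap $\gamma$, that $|K|=N$, and that $|H|=n=\rho N$. If $\delta n\ge2(1-\rho)/\gamma$, then
\[
 \Prob[m\ge\delta N]\le\frac8\gamma\,\Ex\min\left\{1,\frac D{\delta n}\right\}\le\frac8\gamma\,\tau .
\]
\end{cor}
\begin{proof}
Take $b=\delta n$ in~\eqref{eq:scales}.
\end{proof}

The corresponding bound of~\cite{KP26} is $\bigl(1+\frac{1-\rho}{\delta n}\bigr)\bigl(\frac8\gamma+\frac{64(1-\rho)}{\gamma^2}\bigr)\tau$. In the stated range, the corollary removes the quadratic term. It also stays informative when $\tau=1$, provided that the disagreements are typically small.

\section{Lower bounds on the soundness}\label{sec:lower}

\subsection{Expansion of the links is necessary}\label{subsec:necessary}

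In all three models, $\rho=\Prob[e\in\cC(H)\mid K]$ is the same for all $K$ and all $e\in\cC(K)$.

\begin{prop}
Let $\mathcal A$ be a set of top faces with coordinate $e$, such that $0<\Prob_e[K\in\mathcal A]\le1/2$. Put $\Phi=\Prob_e[K'\notin\mathcal A\mid K\in\mathcal A]$. Then the soundness is at least $1/(2\rho\Phi)$.
\end{prop}
\begin{proof}
Let $F_K(e)=\one[K\in\mathcal A]$, and let all other labels be $0$. Then $\Delta=\Prob[K\in\mathcal A]$ and $\tau=2\rho\Phi\,\Prob[K\in\mathcal A]$.
\end{proof}

If $M_e$ has at least two states and spectral gap $\gamma_e$, Cheeger's inequality provides a set with $\Phi\le\sqrt{2\gamma_e}$. So for fixed $d$ and for $\rho$ bounded below, a family of simplicial complexes has bounded soundness if and only if the gaps of its links are bounded below.

For the partition matroid with $k$ parts of size two, let $\mathcal A$ fix one further vertex. Then $\Phi=\kappa/2$, so the soundness is at least $1/(\kappa\rho)$. This matches Corollary~\ref{cor:matroid}. On Grassmannians $\rho\le q^{-d(k-h)}$, so for $n>k$ the factor $q^{d(k-h)}$ in Corollary~\ref{cor:complete} is necessary.

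\subsection{The dependence on the gap is optimal}

\begin{thm}\label{thm:lower}
Let $d\ge1$ and $2d\le h<k$. There is a distribution on $k$-subsets of a $3k$-element set whose links have gap $\kappa/(2000h)$, and whose soundness in degree $d$ is $\Omega\bigl(\binom kd h/\kappa\bigr)$. The implied constant is absolute.
\end{thm}

Theorem~\ref{thm:intro-lower} follows, since $\binom kd\ge(h/d)^d/\rho$ and $h=\kappa/(2000\gamma)$.

In the example, the faces lie along a path. The two ends carry conflicting labels on very few coordinates, and the conflict is visible only in the middle, where it involves all coordinates at once. Conditioning on a conflicting coordinate gives the middle enough weight for the walk to mix. Without this conditioning, the middle is rare.

\begin{proof}
\emph{The distribution.} Let $L=\lceil2\sqrt h\rceil$, so $4h\le L^2\le9h$. For $0\le i\le L$ put
\[
 \theta_i=\frac iL\arccos\frac1{\sqrt k},\qquad z_i=\cos^2\theta_i,\qquad
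 w_i=\begin{cases}\min\{(i+1)^2/L^2,\ 1/L\},&i<L,\\ 1,&i=L.\end{cases}
\]
Thus $z_0=1$, $z_L=1/k$, and $w_i$ is nondecreasing. Choose $\omega\in\{-L,\dots,L\}$ with probability $w_{|\omega|}z_{|\omega|}^{-d}/W$, where $W$ is the normalizing constant. Given $\omega$, choose independent spins $X_1,\dots,X_k\in\{-,0,+\}$. Each is $0$ with probability $z_{|\omega|}$, and otherwise has the sign of $\omega$. Let $K=\{(t,X_t):1\le t\le k\}$. No face contains both a $+$ and a $-$.

\emph{The gap.} Fix a $d$-face $e$ and work under $\Prob_e$. Let $u$ be the law of $\omega$. We first claim that every real sequence $(a_\omega)$ satisfies
\begin{equation}\label{eq:path}
 \Var_u(a)\le12L^2\,\mathcal D(a),\qquad
 \mathcal D(a):=\sum_{\omega=-L}^{L-1}\min\{u_\omega,u_{\omega+1}\}(a_{\omega+1}-a_\omega)^2 .
\end{equation}
Suppose all spins of $e$ are $0$. Then $u_\omega$ is proportional to $w_{|\omega|}$. We have $\sum_\omega w_{|\omega|}\le4$ and $\sum_{i<L}1/w_i\le3L^2$. Cauchy--Schwarz along the path therefore gives $(a_\omega-a_0)^2\le12L^2\mathcal D(a)$ for every $\omega$, which implies~\eqref{eq:path}.

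Otherwise, by symmetry, $e$ has $r\ge1$ spins equal to $+$. Then $u$ is supported on $\omega\ge1$, where it is proportional to the nondecreasing sequence $w_\omega\tan^{2r}\theta_\omega$. Hence
\[
 \Var_u(a)\le\sum_{\omega\ge1}u_\omega(a_\omega-a_L)^2\le L\sum_{\omega\ge1}u_\omega\sum_{i=\omega}^{L-1}(a_{i+1}-a_i)^2\le L^2\mathcal D(a).
\]
This proves~\eqref{eq:path}.

Let $P_\omega$ be the law of $H$ given $\omega$. Outside $e$, it consists of a uniform set of $h-d$ positions with independent spins. We have $\theta_1\le\pi/(4\sqrt h)$, and $\cos x\ge\exp(-x^2)$ on $[0,1]$. So
\[
 \sum_H\sqrt{P_\omega(H)P_{\omega+1}(H)}=\cos^{h-d}\theta_1\ge\exp(-\pi^2/16)>\tfrac12 .
\]
Let $f(H)$ have mean $a_\omega$ and variance $v_\omega$ under $P_\omega$. Multiply the inequality $|a_\omega-a_{\omega+1}|\le|f-a_\omega|+|f-a_{\omega+1}|$ by $\sqrt{P_\omega P_{\omega+1}}$, sum over $H$, and apply Cauchy--Schwarz. This gives
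\[
 \tfrac12|a_\omega-a_{\omega+1}|\le\sqrt{v_\omega}+\sqrt{v_{\omega+1}},\qquad\text{so}\qquad\mathcal D(a)\le16\,\Ex_ev_\omega .
\]
By~\eqref{eq:path}, $\Var_ef=\Ex_ev_\omega+\Var_u(a)\le193L^2\,\Ex_ev_\omega$.

Given $\omega$, the walk $K\to H\to K'$ resamples a uniform set of $k-h$ among $k-d$ independent spins. By the Efron--Stein decomposition, its second eigenvalue is at most $1-\kappa$. The walk $H\to K\to H'$ has the same nonzero spectrum. Since $H$ is independent of $\omega$ given $K$,
\[
 \Ex_e\Var(f(H)\mid K)\ge\kappa\,\Ex_ev_\omega\ge\frac\kappa{193L^2}\Var_ef\ge\frac\kappa{2000h}\Var_ef .
\]
This bounds the gap of $H\to K\to H'$ under $\Prob_e$, and hence the gap of $M_e$.

\emph{The assignment.} Let $F_K(e)=1$ if all spins of $e$ are $0$ and $K$ contains a $+$. Let $F_K(e)=0$ otherwise.

For each set $I$ of $d$ positions, consider the two faces with spin $0$ exactly on $I$. One has $+$ elsewhere and the other has $-$ elsewhere. They disagree on their common $d$-face, so any global assignment fails on one of them. The outcomes $\omega=\pm L$ give each of them probability at least $(1-1/k)^{k-d}/W\ge1/(3W)$. Hence
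\[
 \Delta\ge\frac1{3W}\binom kd .
\]

The test rejects only if exactly one of $K,K'$ contains a $+$. In that case $H$ contains neither sign. Therefore
\[
 \tau\le2\,\Prob[H\text{ is all }0,\ K\text{ contains a }+]\le\frac2W\sum_{i=1}^Lw_i\,z_i^{\,h-d}\min\{1,(k-h)\sin^2\theta_i\}.
\]
Since $\pi/4\le\theta_L\le\pi/2$, we have $i/(2L)\le\sin\theta_i\le i/\sqrt h$. Together with $h-d\ge h/2$, this gives
\[
 z_i^{\,h-d}\le\exp(-i^2/72),\qquad
 \min\{1,(k-h)\sin^2\theta_i\}\le i^2\min\left\{1,\frac{k-h}h\right\}\le2\kappa i^2 .
\]
Also $w_i\le(i+1)^2/(4h)$ for all $i\le L$. Thus
\[
 \tau\le\frac\kappa{Wh}\sum_{i\ge1}i^2(i+1)^2\exp(-i^2/72)=O\!\left(\frac\kappa{Wh}\right),
\]
and $\Delta/\tau=\Omega\bigl(\binom kd h/\kappa\bigr)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV19} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. \emph{STOC}, 2019.

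\bibitem{BCN89} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{CLV21} Z.~Chen, K.~Liu and E.~Vigoda. Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion. \emph{STOC}, 2021. Full version: arXiv:2011.02075.

\bibitem{DS87} P.~Diaconis and M.~Shahshahani. Time to reach stationarity in the Bernoulli--Laplace diffusion model. \emph{SIAM J. Math. Anal.} 18, 1987.

\bibitem{DD19} Y.~Dikstein and I.~Dinur. Agreement testing theorems on layered set systems. \emph{FOCS}, 2019. arXiv:1909.00638.

\bibitem{DFH25} I.~Dinur, Y.~Filmus and P.~Harsha. Agreement tests on graphs and hypergraphs. \emph{SIAM J. Comput.} 54(2):279--320, 2025. arXiv:1711.09426.

\bibitem{DK17} I.~Dinur and T.~Kaufman. High dimensional expanders imply agreement expanders. \emph{FOCS}, 2017.

\bibitem{DS14} I.~Dinur and D.~Steurer. Direct product testing. \emph{CCC}, 2014.

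\bibitem{GW01} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.} 25, 2001.

\bibitem{KM20} T.~Kaufman and D.~Mass. Local-to-global agreement expansion via the variance method. \emph{ITCS}, 2020.

\bibitem{KO18} T.~Kaufman and I.~Oppenheim. Construction of new local spectral high dimensional expanders. \emph{STOC}, 2018.

\bibitem{KP26} T.~Kaufman and H.~T. Pham. Exact agreement expansion up to the top via non-polarity. arXiv:2611.03261, 2026.

\bibitem{LSV05} A.~Lubotzky, B.~Samuels and U.~Vishne. Explicit constructions of Ramanujan complexes of type $\tilde A_d$. \emph{European J. Combin.} 26, 2005.

\bibitem{RS97} R.~Raz and S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. \emph{STOC}, 1997.

\bibitem{RS96} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25, 1996.

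\end{thebibliography}

\end{document}
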